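\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\SB}{{\mathscr B}}
\newcommand{\SL}{{\mathscr L}}
\newcommand{\SM}{{\mathscr M}}
\newcommand{\SN}{{\mathscr N}}
\newcommand{\SP}{{\mathscr P}}
\newcommand{\SQ}{{\mathscr Q}}
\newcommand{\SV}{{\mathscr V}}
\newcommand{\hCW}{{\widehat{\mathcal W}}}
\newcommand{\hCS}{{\widehat{\mathcal S}}}
\newcommand{\DR}{{\mathbb R}}
\newcommand{\DZ}{{\mathbb Z}}
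\newcommand{\bB}{{\mathbf B}}
\newcommand{\bC}{{\mathbf C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Wall crossing and direct images]{Sheaves on the alcoves: Wall crossing functors as extensions of direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fiebig and Lanini on wall crossing functors for sheaves of $\CZ$-modules on the alcoves, and of their theorem on indecomposable projectives. The wall crossing functor is defined by one explicit relation, which exhibits it as an extension of two direct image functors.
\end{abstract}
\maketitle

\section{Introduction}

The alcoves of a finite irreducible root system $R$ form a topological space $\CA$, whose open sets are the ideals of the generic Bruhat order. To $R$ and a field $k$ one also attaches the structure algebra $\CZ$. It is a graded algebra over the polynomial ring $S$ on the coweights, and it models the torus equivariant cohomology of a flag variety.

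Fiebig and Lanini \cite{FL} introduced an exact category $\bC$ of sheaves of $\CZ$-modules on $\CA$. Their main theorem \cite[Theorem 8.2]{FL} provides an exact, self-adjoint wall crossing functor $\vartheta_s$ on $\bC$ for each simple affine reflection $s$. They deduce that each standard object $\SV(A)$ is the quotient of a unique indecomposable projective $\SB(A)$, and that $\SB(A)$ has a Verma flag \cite[Theorem 8.8]{FL}. We prove both theorems under the original hypotheses (Theorems \ref{thm-main} and \ref{thm-proj}).

The difficulty is to show that $\vartheta_s\SM$ is a sheaf. In \cite{FL} it is defined as a presheaf by an implicit factorization. The sheaf axiom is checked after localizing at each root, in several cases according to the position of two root strings, and is then descended to $S$. The later papers \cite{FLI,FLII} treat a variant of $\bC$ by base change, with a topology that depends on the base ring. In both versions the first projectives are obtained from a theorem on Braden--MacPherson sheaves \cite{Lan}. Abe \cite{Abe} gives a model in terms of finitely generated bimodules, with the torsion primes inverted. There the sheaf axiom becomes an additivity condition, which again has to be verified after wall crossing. A different construction of projectives, in a related category, is given in \cite{FLfilt}; it does not yield Verma flags.

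Our starting point is that the maps $\mu_-,\mu_+\colon\CA\to\CA$, which send $A$ to the smaller and to the larger of $A$ and $As$, are continuous. We define $\vartheta_s\SM$ by a formula from which one reads off a sequence
\begin{equation}\label{eq-intro}
0\to(\mu_-)_*\SM[1]\to\vartheta_s\SM\to(\mu_+)_*\SM[-1]\to0
\end{equation}
that is exact on every open set and linear over the $s$-invariants in $\CZ$. The outer terms are sheaves, and therefore so is the middle term. Reflexivity, exactness and the preservation of Verma flags follow for the same reason. What has to be checked is that the formula makes sense (Lemma \ref{lem-key}), and this comes down to showing that two alcoves coincide (Lemma \ref{lem-string}). We need neither the descent argument, nor Braden--MacPherson sheaves, nor the inductive projectivity criterion of \cite{FL}. Apart from standard algebra and sheaf theory, we use only textbook facts on affine Weyl groups.

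To our knowledge the formula and the sequence \eqref{eq-intro} are new. The formula is modelled on the standard submodules of the bimodule $S\otimes_{S^s}S$ in \cite{Soe}. The continuity of $\mu_\pm$ restates the lifting property of \cite[3.2, 3.3]{Lus}, and Lemma \ref{lem-Zs} is known from \cite{Fie}. From \cite{FL} we keep the argument for Lemma \ref{lem-ff}, and the plan of obtaining all projectives from special ones by wall crossing. For the special ones we use divided differences, as in \cite{BGG,Dem,KK}, and a description of their morphisms that we know from \cite{Abe}. All of these ingredients are proved below.

\subsection*{Contents}
Sections \ref{sec-alc} and \ref{sec-Z} contain what we need about alcoves and about $\CZ$. Section \ref{sec-sh} recalls the category $\bC$ and shows that it is closed under direct summands, a fact used tacitly in \cite{FL}. The special projectives are treated in Section \ref{sec-spec}. Both theorems are stated and proved in Section \ref{sec-wc}.

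\section{Alcove geometry}\label{sec-alc}

\subsection{Alcoves}
Let $R$ be a finite irreducible root system in a real vector space $V$, with positive roots $R^+$, weight lattice $X$ and coweight lattice $X^\vee$. By a \emph{hyperplane} we mean a set $H_{\alpha,n}=\{v\mid\langle v,\alpha^\vee\rangle=n\}$ with $\alpha\in R^+$ and $n\in\DZ$. Its positive side is the one where $\langle v,\alpha^\vee\rangle>n$, and its reflection is
\begin{equation}\label{eq-refl}
s_{\alpha,n}(v)=v+(n-\langle v,\alpha^\vee\rangle)\alpha .
\end{equation}
These reflections generate the group $\hCW=\CW\ltimes\DZ R$, which acts simply transitively on the set $\CA$ of alcoves. Let $\hCS$ consist of the reflections in the walls of the fundamental alcove $A_e$, and put $(wA_e)s=wsA_e$ for $w\in\hCW$, $s\in\hCS$. The alcoves $As$ are the mirror images of $A$ in its walls, and exactly one hyperplane separates $A$ from $As$. A shortest gallery between two alcoves crosses each hyperplane that separates them once, and crosses no other. See \cite[Chapter 4]{Hum} for these facts.

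The finite group $\CW$ acts simply transitively on $\CA^\emptyset=\CA/\DZ R$. The orbit map $\pi\colon\CA\to\CA^\emptyset$ satisfies $\pi(s_{\alpha,n}A)=s_\alpha\pi(A)$, where $s_\alpha=s_{\alpha,0}$.

The \emph{generic Bruhat order} is generated by the relations $A\prec s_{\alpha,n}A$, for $A$ on the negative side of $H_{\alpha,n}$. By \eqref{eq-refl}, each such step moves the barycenter by a positive multiple of a positive root. Hence $\preceq$ is a partial order with finite intervals. A set $\CJ\subset\CA$ is \emph{open} if it contains $\{\preceq A\}=\{B\mid B\preceq A\}$ for each $A\in\CJ$.

\subsection{The right action of $\hCS$}
Fix $s\in\hCS$. Let $\mu_-(A)$ be the smaller and $\mu_+(A)$ the larger of $A$ and $As$. The sets $\CA^\pm=\mu_\pm(\CA)$ are complementary and stable under $\DZ R$.

\begin{lemma}\label{lem-mu}
The maps $\mu_-$ and $\mu_+$ preserve the order, that is, they are continuous.
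\end{lemma}
\begin{proof}
Consider a generating relation $A\prec B=s_{\alpha,n}A$. If $B=As$, then $\mu_\pm(A)=\mu_\pm(B)$. Otherwise $H_{\alpha,n}$ does not separate $A$ from $As$, so $As\prec Bs$. Together with $A\prec B$ this gives $\mu_\pm(A)\preceq\mu_\pm(B)$.
\end{proof}

For an open set $\CJ$ we obtain open, $s$-invariant sets
\[
\CJ^\sharp=\mu_-^{-1}(\CJ)=\CJ\cup\CJ s,\qquad \CJ^\flat=\mu_+^{-1}(\CJ)=\CJ\cap\CJ s .
\]
Put $\partial\CJ=\CJ^\sharp\setminus\CJ^\flat$. This is the union of the pairs $\{A,As\}$ with exactly one member in $\CJ$. That member is the smaller one, so
\begin{equation}\label{eq-bd}
\CJ\setminus\CJ^\flat=\partial\CJ\cap\CA^-,\qquad \CJ^\sharp\setminus\CJ=\partial\CJ\cap\CA^+ .
\end{equation}

\subsection{$\alpha$-strings}
For $\alpha\in R^+$, an \emph{$\alpha$-string} is an orbit $\Lambda\subset\CA$ of the group generated by the $s_{\alpha,n}$, $n\in\DZ$. It has one alcove in each strip between $H_{\alpha,n}$ and $H_{\alpha,n+1}$, and it is totally ordered by $n$. In particular $A\prec A+\alpha$. The set $\Lambda s$ is also an $\alpha$-string, and $\pi(\Lambda)$ is an orbit of $\{1,s_\alpha\}$.

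\begin{lemma}\label{lem-string}
Let $\Lambda$ be an $\alpha$-string and $\CJ$ an open set.
\begin{enumerate}
\item If $\Lambda s\ne\Lambda$, then $\pi(\Lambda)$ and $\pi(\Lambda s)$ are disjoint.
\item The set $\Lambda\cap\partial\CJ$ lies in $\CA^+$, or lies in $\CA^-$, or has the form $\{A,As\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $A\in\Lambda$ and write $As=s_{\beta,n}A$. Then $\beta\neq\alpha$, so $\pi(As)=s_\beta\pi(A)$ lies outside $\pi(\Lambda)$. The two orbits are distinct, hence disjoint.

(2) Suppose the set contains $A\in\CA^-$ and $B\in\CA^+$. By \eqref{eq-bd}, the alcoves $A,Bs$ lie in $\CJ$, and $As,B$ do not. As $\Lambda$ and $\Lambda s$ are totally ordered, $A\prec B$ and $Bs\prec As$. Applying $\mu_-$ gives $A\preceq Bs$ and $Bs\preceq A$. So $B=As$ for every such pair $A,B$.
\end{proof}

\subsection{Special sections}\label{subsec-K}
Fix $\lambda\in X$. Write $H_\alpha=H_{\alpha,\langle\lambda,\alpha^\vee\rangle}$, and let $r_\alpha$ be the reflection in $H_\alpha$. The $r_\alpha$ generate the stabilizer $\CW_\lambda$ of $\lambda$, and $\hCW=\CW_\lambda\ltimes\DZ R$. The alcoves with $\lambda$ in their closure form a $\CW_\lambda$-orbit $\CK_\lambda$, which $\pi$ maps bijectively onto $\CA^\emptyset$. Let $A_\lambda^+$ and $A_\lambda^-$ be its members on the positive, respectively negative, side of every $H_\alpha$. Each $A\neq A_\lambda^-$ in $\CK_\lambda$ satisfies $r_\alpha A\prec A$ for some $\alpha$. So $A_\lambda^-$ is the smallest element of $\CK_\lambda$.

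\begin{lemma}\label{lem-I}
The set $\CI_\lambda=\CK_\lambda+\DZ_{\geq0}R^+$ is closed, and $\pi(\CI_\lambda\cap\CJ)=\pi(\CK_\lambda\cap\CJ)$ for every open set $\CJ$.
\end{lemma}
\begin{proof}
Let $A\in\CK_\lambda+\gamma=\CK_{\lambda+\gamma}$ with $\gamma\in\DZ_{\geq0}R^+$. If $A\prec s_{\alpha,n}A$, then $s_{\alpha,n}(\lambda+\gamma)=\lambda+\gamma+m\alpha$ with $m\in\DZ_{\geq0}$, by \eqref{eq-refl}. Hence $s_{\alpha,n}A\in\CK_\lambda+\gamma+m\alpha$, and $\CI_\lambda$ is closed. If $A\in\CJ$, then $A-\gamma\in\CK_\lambda\cap\CJ$, because $A-\gamma\preceq A$.
\end{proof}

\section{The structure algebra}\label{sec-Z}

Let $k$ be a field with the \emph{GKM property}: $\operatorname{char}k\neq2$, and the positive coroots are pairwise linearly independent in $X^\vee\otimes k$. Let $S$ be the symmetric algebra of $X^\vee\otimes k$, generated in degree $2$. Modules are graded, homomorphisms have degree $0$, and $M[l]_n=M_{n+l}$.

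\begin{definition}
For $\CX\subset\CA$, let $\CZ(\CX)$ be the graded $S$-algebra of families $(z_A)_{A\in\CX}$ in $S$ such that $z_A=z_B$ if $\pi(A)=\pi(B)$, and $z_A\equiv z_B\bmod\alpha^\vee$ if $B=s_{\alpha,n}A$. The \emph{structure algebra} is $\CZ=\CZ(\CA)$.
\end{definition}

\subsection{Localizations}
For an $S$-module $M$, we obtain $M^\emptyset$ by inverting all positive coroots, and $M^\alpha$ by inverting all except $\alpha^\vee$. Let $1_T$ denote the indicator function of $T\subset\CA^\emptyset$. For $x\in\CA^\emptyset$, the functions
\[
1_{\{x\}}\prod_{\beta\in R^+}\beta^\vee\qquad\text{and}\qquad 1_{\{x,s_\alpha x\}}\prod_{\beta\in R^+\setminus\{\alpha\}}\beta^\vee
\]
lie in $\CZ$. So $\CZ^\emptyset$ consists of all functions $\CA^\emptyset\to S^\emptyset$, and $1_{\pi(\Lambda)}\in\CZ^\alpha$ for each $\alpha$-string $\Lambda$.

The \emph{$\CZ$-support} of a $\CZ$-module $M$ is $\supp_\CZ M=\{x\mid 1_{\{x\}}M^\emptyset\neq0\}$. The action of $z\in\CZ^\emptyset$ on $M^\emptyset$ depends only on the values of $z$ on $\supp_\CZ M$. The $\CZ$-support of an extension is the union of the $\CZ$-supports of its two ends.

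Call $M$ \emph{root reflexive} if it is torsion free over $S$ and $M=\bigcap_{\alpha\in R^+}M^\alpha$ in $M^\emptyset$. Free $S$-modules have this property, by unique factorization.

\begin{lemma}\label{lem-refl}
Root reflexive modules are closed under kernels and extensions.
\end{lemma}
\begin{proof}
Let $0\to L\to M\to N$ be an exact sequence of torsion free modules. Then $L=M\cap L^\emptyset$ and $L^\alpha=M^\alpha\cap L^\emptyset$, which settles kernels. Now let $M\to N$ be surjective, let $L,N$ be root reflexive, and take $m\in\bigcap M^\alpha$. Its image lies in $\bigcap N^\alpha=N$. After subtracting an element of $M$, we have $m\in L^\emptyset\cap\bigcap M^\alpha=\bigcap L^\alpha=L$.
\end{proof}

\subsection{The $s$-invariant subalgebra}
Fix $s\in\hCS$, and let $\CZ^s$ be the fixed ring of the involution $(z_A)\mapsto(z_{As})$ of $\CZ$. If $H_{\alpha,n}$ is the wall between $A$ and $As$, put
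\[
d_A=\alpha^\vee,\qquad c_A=\pm\alpha^\vee\quad\text{for }A\in\CA^\pm .
\]
Thus $c_A$ is the coroot that is constant on this wall and larger on $A$ than on $As$. It follows that $c_{s_{\beta,m}A}=s_\beta(c_A)$, and so $c\in\CZ$. In general $d$ lies only in $\CZ^\emptyset$. We have $c_{As}=-c_A$, $d_{As}=d_A$ and $c^2=d^2\in\CZ^s$.

\begin{lemma}\label{lem-Zs}
\begin{enumerate}
\item The formula $(Dz)_A=(z_A-z_{As})/c_A$ defines a map $D\colon\CZ\to\CZ^s$, and $\{1,c\}$ is a basis of $\CZ$ over $\CZ^s$.
\item The functor $\epsilon_sM=\CZ\otimes_{\CZ^s}M[1]$ on $\CZ$-modules is self-adjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The family $y=Dz$ has entries in $S$ and is invariant under $\DZ R$ and $s$. Let $B=s_{\beta,m}A$. If the wall between $A$ and $As$ belongs to $\beta$, then $\pi(B)=\pi(As)$ and $y_B=y_A$. Otherwise $c_A$ is prime to $\beta^\vee$. Since $c$ and $cy$ lie in $\CZ$, we have $c_A(y_A-y_B)\equiv c_Ay_A-c_By_B\equiv0\bmod\beta^\vee$, and so $y_A\equiv y_B$. Hence $y\in\CZ^s$. Finally, the $(-1)$-eigenspace of the involution is $c\CZ^s$, because its elements satisfy $2z=c\,Dz$.

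(2) Extension of scalars gives $\Hom_\CZ(\epsilon_sM,N)=\Hom_{\CZ^s}(M[1],N)$. A $\CZ^s$-linear map $M\to\epsilon_sN$, written as $m\mapsto1\otimes g(m)+c\otimes f(m)$, commutes with $c$ exactly when $g(m)=f(cm)$ for all $m$. So passing to $f$ identifies $\Hom_\CZ(M,\epsilon_sN)$ with $\Hom_{\CZ^s}(M[1],N)$ as well. Both identifications are natural.
\end{proof}

Note that $\epsilon_sM=(1\otimes M)\oplus(c\otimes M)\cong M[1]\oplus M[-1]$ over $\CZ^s$. In particular $\epsilon_s$ is exact.

\subsection{A triangular basis}
We use the notation of Section \ref{subsec-K}.

\begin{lemma}\label{lem-basis}
For every open set $\CJ$, the $S$-module $\CZ(\CK_\lambda\cap\CJ)$ is graded free of finite rank, and the restriction map $\CZ\to\CZ(\CK_\lambda\cap\CJ)$ is surjective.
\end{lemma}
\begin{proof}
For $A\in\CK_\lambda$ let $\delta_A$ be the product of those $\alpha^\vee$ for which $A$ lies on the positive side of $H_\alpha$. By descending induction we construct homogeneous elements $\xi^A\in\CZ$ with
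\[
\xi^A_A=\delta_A,\qquad \xi^A_B=0\quad\text{for }B\in\CK_\lambda,\ B\not\succeq A .
\]
For $A=A_\lambda^+$ take $\delta_A1_{\{\pi(A)\}}$. Otherwise, the first step of a shortest gallery from $A$ to $A_\lambda^+$ has the form $A\prec As=r_\alpha A$. Then $\CK_\lambda s=\CW_\lambda As=\CK_\lambda$, $\delta_{As}=\alpha^\vee\delta_A$ and $c_A=-\alpha^\vee$. The element $\xi^A=D\xi^{As}$ has the value $\delta_A$ at $A$. If it is nonzero at $B\in\CK_\lambda$, then $B\succeq As$ or $Bs\succeq As$, and so $B\succeq\mu_-(B)\succeq A$.

We claim that the $\xi^A$ with $A\in\CK_\lambda\cap\CJ$ restrict to a basis. They are independent by triangularity. List $\CK_\lambda\cap\CJ$ compatibly with $\preceq$. Given $0\neq z\in\CZ(\CK_\lambda\cap\CJ)$, let $A$ be the first alcove with $z_A\neq0$. For each factor $\alpha^\vee$ of $\delta_A$, the alcove $r_\alpha A$ occurs earlier in the list, so $\alpha^\vee$ divides $z_A$. By the GKM property, $\delta_A$ divides $z_A$. Subtract $(z_A/\delta_A)\xi^A$ and repeat.
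\end{proof}

\section{Sheaves on $(\CA,\preceq)$}\label{sec-sh}

\subsection{Subquotients}
Let $\SM$ be a sheaf of graded $\CZ$-modules on $\CA$. For open sets $\CJ'\subset\CJ$ and $\CK=\CJ\setminus\CJ'$ put
\[
\SM_{[\CK]}=\ker\bigl(\SM(\CJ)\to\SM(\CJ')\bigr).
\]
This depends only on the locally closed set $\CK$: by gluing with zero, one may replace $\CJ$ by the smallest open set containing $\CK$. We write $\SM_{[A]}$ and $\SM_{[A,B]}$ when $\CK$ is $\{A\}$ or $\{A,B\}$, and we put $\supp\SM=\{A\mid\SM_{[A]}\neq0\}$. This is the $\preceq$-support of \cite{FL}.

The sheaf $\SM$ is \emph{flabby} if its restriction maps are surjective. It is \emph{finitely supported} if $\supp\SM$ is finite and there is a finite set $F\subset\CA$ such that every $C$ with $\SM(\{\preceq C\})\neq0$ lies above an element of $F$.

\begin{lemma}\label{lem-filt}
Let $\SM$ be flabby and finitely supported. Then $\SM_{[\CK]}$ has a finite filtration, stable under $\End(\SM)$, whose subquotients are the $\SM_{[A]}$ with $A\in\CK\cap\supp\SM$.
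\end{lemma}
\begin{proof}
Write $\CK=\CJ\setminus\CJ'$. Given $0\neq m\in\SM_{[\CK]}$, consider the alcoves $C\in\CJ$ with $m|_{\{\preceq C\}}\neq0$. They form a nonempty subset of $\CK$. It has a minimal element $A$, since $F$ and all intervals are finite. Then $m|_{\{\preceq A\}}$ is a nonzero element of $\SM_{[A]}$. So $\SM_{[\CK]}=0$ whenever $\CK$ misses $\supp\SM$.

In general, list $\CK\cap\supp\SM$ as $A_1,\dots,A_n$, compatibly with $\preceq$. Put $\CJ_0=\CJ'$ and $\CJ_i=\CJ_{i-1}\cup\{\preceq A_i\}$. In the chain of open sets
\[
\CJ_0\subset\CJ_1\setminus\{A_1\}\subset\CJ_1\subset\dots\subset\CJ_n\setminus\{A_n\}\subset\CJ_n\subset\CJ,
\]
each step adds either one $A_i$ or a set that misses $\supp\SM$. Filter by the kernels of the restrictions to these open sets.
\end{proof}

In particular $\SM(\CJ)$ depends only on $\CJ\cap\supp\SM$. The same is then true for the presheaf $\SM^\alpha\colon\CJ\mapsto\SM(\CJ)^\alpha$, so its sheaf axiom can be tested on finite covers. Since localization is exact, $\SM^\alpha$ is a sheaf.

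\subsection{Categories of sheaves}
\begin{definition}[\cite{FL}]
The category $\bC$ is the full subcategory of sheaves $\SM$ with the following properties.
\begin{enumerate}
\item[(C1)] Each $\SM(\CJ)$ is root reflexive.
\item[(C2)] $\SM$ is flabby and finitely supported.
\item[(C3)] (Support condition) $\supp_\CZ\SM_{[\CK]}\subset\pi(\CK)$ for all locally closed $\CK$.
\item[(C4)] (Local extension condition) For each $\alpha\in R^+$ there is a finite decomposition $\SM^\alpha=\bigoplus_i\SM_i$ with each $\supp\SM_i$ inside an $\alpha$-string $\Lambda_i$.
\end{enumerate}
An object \emph{has a Verma flag} if each $\SM(\CJ)$ is graded free of finite rank over $S$. Such objects form the full subcategory $\bB$.
\end{definition}

By Lemma \ref{lem-filt}, it suffices to check (C3) on singletons, where it says that $z\in\CZ$ acts on $\SM_{[A]}$ by $z_A$. The same lemma gives, for $\SM\in\bC$,
\begin{equation}\label{eq-supp}
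\supp_\CZ\SM_{[\CK]}\subset\pi(\CK\cap\supp\SM).
\end{equation}
The \emph{standard object} $\SV(A)\in\bB$ is the skyscraper sheaf with sections $S$ on the open sets containing $A$, where $z\in\CZ$ acts by $z_A$.

\begin{lemma}\label{lem-closed}
Let $\SM\in\bC$. Then $\bC$ contains each $\SM^\alpha$, the subsheaf $\SM_\CI\colon\CJ\mapsto\SM_{[\CI\cap\CJ]}$ for each closed set $\CI$, and each direct summand of $\SM$.
\end{lemma}
\begin{proof}
For $\SM^\alpha$ all conditions are immediate, as $(\SM^\alpha)^\beta=(\SM^\beta)^\alpha$.

A section of $\SM_\CI$ over $\CJ'\subset\CJ$ can be glued with zero on $\CJ\setminus\CI$ and then extended to $\CJ$. So $\SM_\CI$ is flabby. It satisfies (C1) by Lemma \ref{lem-refl}. Finite support and (C3) pass to subsheaves. Finally, (C4) holds because $\SM\mapsto\SM_\CI$ is additive and commutes with localization.

For the image of an idempotent $e$, only (C4) is in question. Let $p_i\in E=\End(\SM^\alpha)$ be the projections given by (C4), grouped so that the $\Lambda_i$ are distinct. Let $N\subset E$ be the ideal of endomorphisms that vanish on all $\SM^\alpha_{[A]}$. It is nilpotent by Lemma \ref{lem-filt}. Each $p_i$ acts on each $\SM^\alpha_{[A]}$ as $0$ or $1$, and so is central modulo $N$. Hence the $ep_ie$ form a complete set of orthogonal idempotents in $eEe/eNe$. Such a set lifts modulo a nilpotent ideal \cite[\S27]{AF}, say to $e=\sum e_i$. The image of $e_i$ is supported in $\Lambda_i$, since $e_i$ acts as zero on $\SM^\alpha_{[A]}$ for $A\notin\Lambda_i$.
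\end{proof}

\subsection{Exact sequences}
A sequence $0\to\SL\to\SM\to\SN\to0$ in $\bC$ is \emph{exact} if it is exact as a sequence of sheaves. As $\SL$ is flabby, this is equivalent to exactness on every open set. In this case $\SM\to\SN$ is called an \emph{admissible epimorphism}. An object $\SP$ is \emph{projective} if $\Hom(\SP,\cdot)$ is exact. By flabbiness and the snake lemma, each functor $\SM\mapsto\SM_{[\CK]}$ is exact.

\section{Special projectives}\label{sec-spec}

For $\lambda\in X$ put $\SP_\lambda(\CJ)=\CZ(\CK_\lambda\cap\CJ)$, with the obvious restriction maps.

\begin{proposition}\label{prop-spec}
The presheaf $\SP_\lambda$ is a projective object of $\bC$ and has a Verma flag. The smallest element of its support is $A_\lambda^-$, and $(\SP_\lambda)_{[A_\lambda^-]}=S$.
\end{proposition}
\begin{proof}
Each defining congruence involves two comparable alcoves, so $\SP_\lambda$ is a sheaf. By Lemma \ref{lem-basis} it is flabby, with graded free sections of finite rank. It is finitely supported, with support in $\CK_\lambda$. Condition (C3) and the statements about $A_\lambda^-$ are clear from the definition. The idempotents $1_{\{x,s_\alpha x\}}\in\CZ^\alpha$ split $\SP_\lambda^\alpha$ into sheaves supported on pairs $\{B,r_\alpha B\}$, which gives (C4). So $\SP_\lambda\in\bB$.

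Let $\SM\in\bC$. By Lemma \ref{lem-basis}, $\SP_\lambda(\CJ)$ is the quotient of $\CZ$ by the ideal $\mathfrak a_\CJ$ of elements vanishing on $\CK_\lambda\cap\CJ$. A morphism $\SP_\lambda\to\SM$ is therefore the same as a global section $m$ of degree $0$ with $\mathfrak a_\CJ\,m|_\CJ=0$ for all open $\CJ$. For $\CJ=\CA\setminus\CI_\lambda$ this condition says that $m\in\SM_{[\CI_\lambda]}$. Conversely, if $m\in\SM_{[\CI_\lambda]}$, then $m|_\CJ$ lies in $\SM_{[\CI_\lambda\cap\CJ]}$. This module is torsion free, and by (C3) and Lemma \ref{lem-I} its $\CZ$-support lies in $\pi(\CK_\lambda\cap\CJ)$. So $\mathfrak a_\CJ$ kills it. Hence
\[
\Hom(\SP_\lambda,\SM)=(\SM_{[\CI_\lambda]})_0 ,
\]
which is an exact functor of $\SM$.
\end{proof}

\section{Wall crossing functors}\label{sec-wc}

\begin{theorem}\label{thm-main}
Let $s\in\hCS$.
\begin{enumerate}
\item Up to isomorphism there is exactly one functor $\vartheta_s\colon\bC\to\bC$ that admits isomorphisms
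\[
(\vartheta_s\SM)(\CJ)\cong\epsilon_s(\SM(\CJ))\qquad(\CJ\text{ open and $s$-invariant})
\]
of $\CZ$-modules, natural in $\SM$ and compatible with restriction.
\item This functor
\begin{enumerate}
\item is exact,
\item is self-adjoint,
\item maps $\bB$ to $\bB$,
\item and admits, for $A\prec As$, natural isomorphisms of $\CZ^s$-modules
\[
(\vartheta_s\SM)_{[A]}\cong\SM_{[A,As]}[1],\qquad(\vartheta_s\SM)_{[As]}\cong\SM_{[A,As]}[-1].
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

The full action of $\CZ$ on the left hand sides in (d) is prescribed by (C3). We first prove uniqueness, then define $\vartheta_s$, and then read off its properties.

\subsection{The uniqueness statement}

\begin{lemma}\label{lem-ff}
Let $\SM,\SN\in\bC$. A family of $\CZ$-linear maps $\SM(\CJ)\to\SN(\CJ)$, given for the $s$-invariant open sets and compatible with restriction, extends uniquely to a morphism $\SM\to\SN$.
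\end{lemma}
\begin{proof}
For any open $\CJ$ there is an exact sequence of torsion free modules
\[
0\to\SM_{[\CJ^\sharp\setminus\CJ]}\to\SM_{[\partial\CJ]}\to\SM_{[\CJ\setminus\CJ^\flat]}\to0 .
\]
By \eqref{eq-bd} and (C3), its ends are $\CZ$-supported in the disjoint sets $\pi(\CA^+)$ and $\pi(\CA^-)$. So the kernel of $\SM(\CJ^\sharp)\to\SM(\CJ)$ is the largest submodule of $\ker(\SM(\CJ^\sharp)\to\SM(\CJ^\flat))$ with $\CZ$-support in $\pi(\CA^+)$. The same holds for $\SN$. Hence the given map on $\CJ^\sharp$ descends uniquely to $\CJ$. The resulting maps commute with restriction because $\SM(\CJ^\sharp)\to\SM(\CJ)$ is surjective.
\end{proof}

Two functors as in Theorem \ref{thm-main}(1) are naturally isomorphic on the $s$-invariant open sets. By the lemma they are isomorphic.

\subsection{The construction of $\vartheta_s\SM$}
Although $d$ need not lie in $\CZ$, it acts where we need it.

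\begin{lemma}\label{lem-key}
Let $\SM\in\bC$, let $\CJ$ be open, and put $N=\SM_{[\partial\CJ]}$. Then $dN\subset N$ inside $N^\emptyset$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-refl} we have $N=\bigcap_\alpha N^\alpha$, so it suffices to show that $d$ preserves each $N^\alpha$. By (C4), $N^\alpha=\bigoplus_i(\SM_i)_{[\partial\CJ]}$. By Lemma \ref{lem-closed} and \eqref{eq-supp}, the $i$-th summand is $\CZ$-supported in $\pi(\Lambda_i\cap\partial\CJ)$. On this set $d$ agrees with $c$, with $-c$, or with a constant $d_A\in S$, according to the three cases of Lemma \ref{lem-string}(2). So $d$ acts on each summand as an element of $\CZ$.
\end{proof}

We can now define
\begin{equation}\label{eq-def}
\boxed{\;(\vartheta_s\SM)(\CJ)=\epsilon_s\bigl(\SM(\CJ^\sharp)\bigr)\big/\{\,c\otimes n+1\otimes dn\mid n\in\SM_{[\partial\CJ]}\,\}.\;}
\end{equation}
Write $\iota(n)=c\otimes n+1\otimes dn$. The map $\iota$ is injective and $\CZ^s$-linear. From $c^2=d^2\in\CZ^s$ we get $c\,\iota(n)=\iota(dn)$, so its image is a $\CZ$-submodule. Restriction maps and morphisms of sheaves are $\CZ$-linear, and hence commute with $d$. Therefore \eqref{eq-def} is a presheaf that depends additively and functorially on $\SM$, and $(\vartheta_s\SM)^\alpha=\vartheta_s(\SM^\alpha)$. If $\CJ$ is $s$-invariant, then $\partial\CJ$ is empty and $(\vartheta_s\SM)(\CJ)=\epsilon_s(\SM(\CJ))$, as required.

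\begin{proposition}\label{prop-seq}
There is an exact sequence of $\CZ^s$-modules
\begin{equation}\label{eq-seq}
0\to\SM(\CJ^\sharp)[1]\to(\vartheta_s\SM)(\CJ)\to\SM(\CJ^\flat)[-1]\to0,
\end{equation}
natural in $\SM$ and $\CJ$, given by $m\mapsto1\otimes m$ and $1\otimes m+c\otimes m'\mapsto m'|_{\CJ^\flat}$.
\end{proposition}
\begin{proof}
The second map is well defined because $\SM_{[\partial\CJ]}$ is the kernel of the restriction from $\CJ^\sharp$ to $\CJ^\flat$. It is surjective by flabbiness. The first map is injective, as $1\otimes m=\iota(n)$ forces $n=0$. The composite is zero. If $m'|_{\CJ^\flat}=0$, then subtracting $\iota(m')$ turns $1\otimes m+c\otimes m'$ into $1\otimes(m-dm')$.
\end{proof}

Since $\CJ^\sharp=\mu_-^{-1}(\CJ)$ and $\CJ^\flat=\mu_+^{-1}(\CJ)$, this is the sequence \eqref{eq-intro}.

\subsection{Proof of Theorem \ref{thm-main}}

\emph{The sheaf axiom and} (C1). The outer terms of \eqref{eq-seq} are direct images of a sheaf under continuous maps, so they are sheaves. Hence so is the middle term. Indeed, compatible local sections of $\vartheta_s\SM$ have images that glue on the right. After subtracting a lift of the glued section, they lie in the left term and glue there. Likewise, a section that vanishes locally lies in the left term and so is zero. Condition (C1) follows from \eqref{eq-seq} and Lemma \ref{lem-refl}.

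\smallskip
\emph{Statement} (d), (C2) \emph{and} (C3). Let $A\prec As$ and $\CJ=\{\preceq As\}\setminus\{As\}$. The set $\{\preceq As\}$ is $s$-invariant by Lemma \ref{lem-mu}. So $\CJ^\sharp=\CJ\cup\{As\}$ and $\CJ^\flat=\CJ\setminus\{A\}$. Put $N=\SM_{[A,As]}$. The restriction maps of $\vartheta_s\SM$ along $\CJ^\sharp\supset\CJ\supset\CJ^\flat$ are
\[
\epsilon_s(\SM(\CJ^\sharp))\to\epsilon_s(\SM(\CJ^\sharp))/\iota(N)\to\epsilon_s(\SM(\CJ^\flat)).
\]
Their kernels are
\[
(\vartheta_s\SM)_{[As]}=\iota(N)\cong N[-1],\qquad(\vartheta_s\SM)_{[A]}=\epsilon_sN/\iota(N)\cong N[1],
\]
the last isomorphism being induced by $n\mapsto1\otimes n$. This proves (d), and shows that
\begin{equation}\label{eq-suppth}
\supp\vartheta_s\SM\subset\supp\SM\cup(\supp\SM)s .
\end{equation}
If $(\vartheta_s\SM)(\{\preceq C\})\neq0$, then $\{\preceq C\}^\sharp$ meets $\supp\SM$ by Lemma \ref{lem-filt}. So $C$ lies above an element of the finite set $\mu_-(\supp\SM)$. Moreover $\vartheta_s\SM$ is flabby, being a quotient of the flabby presheaf $\CJ\mapsto\epsilon_s(\SM(\CJ^\sharp))$. This proves (C2).

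On $N$, the element $d$ acts by the scalar $d_A$, and $z\in\CZ^s$ acts by $z_A=z_{As}$. Hence $c$ acts on $\iota(N)$ by $d_A=c_{As}$. It acts on $\epsilon_sN/\iota(N)$ by $-d_A=c_A$, since there $c\otimes n=-1\otimes dn$. As $\CZ=\CZ^s\oplus c\CZ^s$, this proves (C3).

\smallskip
\emph{Condition} (C4). Let $\SM^\alpha=\bigoplus\SM_i$ be as in (C4). The $\SM_i$ lie in $\bC$ by Lemma \ref{lem-closed}, and $(\vartheta_s\SM)^\alpha=\bigoplus\vartheta_s\SM_i$. By \eqref{eq-suppth}, $\vartheta_s\SM_i$ is supported in $\Lambda_i\cup\Lambda_is$. If these two strings differ, then by Lemma \ref{lem-string}(1) and (C3) the idempotent $1_{\pi(\Lambda_i)}\in\CZ^\alpha$ splits it into sheaves supported in $\Lambda_i$ and in $\Lambda_is$. So $\vartheta_s\SM\in\bC$, and part (1) is proved.

\smallskip
\emph{Statements} (a), (b) \emph{and} (c). By \eqref{eq-seq}, the functor $\SM\mapsto(\vartheta_s\SM)(\CJ)$ is an extension of two exact functors, which gives (a). An extension of graded free modules of finite rank is again such a module, which gives (c). By Lemma \ref{lem-ff}, the spaces $\Hom(\vartheta_s\SM,\SN)$ and $\Hom(\SM,\vartheta_s\SN)$ consist of the compatible families
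\[
\epsilon_s(\SM(\CJ))\to\SN(\CJ)\qquad\text{and}\qquad\SM(\CJ)\to\epsilon_s(\SN(\CJ)),
\]
with $\CJ$ open and $s$-invariant. The natural bijection of Lemma \ref{lem-Zs}(2) matches these families, which gives (b).\qed

\subsection{The indecomposable projectives}

\begin{theorem}\label{thm-proj}
Let $A\in\CA$ and $l\in\DZ$. Up to isomorphism, $\bC$ contains exactly one indecomposable projective object $\SB(A)$ with an admissible epimorphism onto $\SV(A)[l]$. This object has a Verma flag.
\end{theorem}

In \cite{FL} the shift $l$ is normalized by a length function. Shifts are exact autoequivalences, so we may take $l=0$.

\begin{proof}
Choose $\lambda\in X$ so dominant that $A$ lies on the negative side of every hyperplane through $\lambda$. A hyperplane with $A$ on its positive side then also has $\lambda$, and hence $A_\lambda^-$, on that side. So a shortest gallery from $A_\lambda^-$ to $A$ descends:
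\[
A_\lambda^-=C_0\succ C_1\succ\dots\succ C_n=A,\qquad C_i=C_{i-1}s_i .
\]
Put $\SQ_0=\SP_\lambda$ and $\SQ_i=(\vartheta_{s_i}\SQ_{i-1})[-1]$. A functor with an exact right adjoint preserves projectives. So by Proposition \ref{prop-spec} and Theorem \ref{thm-main}, each $\SQ_i$ is projective and lies in $\bB$.

By induction, $\supp\SQ_i\subset\{\succeq C_i\}$ and $(\SQ_i)_{[C_i]}\cong S$. Indeed, if $B\in\supp\SQ_i$, then $B$ or $Bs_i$ lies above $C_{i-1}$ by \eqref{eq-suppth}, and applying $\mu_-$ gives $B\succeq C_i$. Moreover, (d) and Lemma \ref{lem-filt} give $(\SQ_i)_{[C_i]}\cong(\SQ_{i-1})_{[C_i,C_{i-1}]}\cong(\SQ_{i-1})_{[C_{i-1}]}$.

By flabbiness, $\End(\SQ_n)$ embeds in the finite dimensional algebra $\End_S(\SQ_n(\CA))$. So $\SQ_n$ is a finite direct sum of sheaves, each of which has only nilpotent or invertible endomorphisms. One summand $\SB$ has $\SB_{[A]}\cong S$. It lies in $\bC$ by Lemma \ref{lem-closed}, and it is indecomposable and projective. It has a Verma flag, because summands of graded free $S$-modules of finite rank are graded free.

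Since $\supp\SB\subset\{\succeq A\}$, we have $\SB(\{\preceq A\})=\SB_{[A]}\cong S$, and $\SB(\CJ)=0$ if $A\notin\CJ$. Restriction to $\{\preceq A\}$ thus defines a surjection $p\colon\SB\to\SV(A)$. Its kernel is $\SB_\CI$ for $\CI=\CA\setminus\{\preceq A\}$, so $p$ is admissible by Lemma \ref{lem-closed}.

Finally, let $q\colon\SB'\to\SV(A)$ be an admissible epimorphism with $\SB'$ indecomposable and projective. Choose $f\colon\SB\to\SB'$ and $g\colon\SB'\to\SB$ with $qf=p$ and $pg=q$. Then $pgf=p\neq0$, so $gf$ is not nilpotent and hence is invertible. Thus $\SB$ is a direct summand of $\SB'$. Its complement lies in $\bC$ by Lemma \ref{lem-closed}, and is therefore zero.
\end{proof}

\begin{remark}
The epimorphisms in \cite[Theorem 8.8]{FL} have to be understood in the sense of the exact structure, as they are in the proof of \cite[Proposition 7.1]{FL}. For $\alpha\in R^+$ the obvious map $\SV(A-\alpha)\to\SV(A)$ is surjective on all open sets, so uniqueness would fail for arbitrary surjections of sheaves. One may instead use all morphisms that are surjective on every $\SM_{[C]}$. By the argument of Lemma \ref{lem-filt} these are surjective on every $\SM_{[\CK]}$, and by (d) they are preserved by $\vartheta_s$. So the proof above also applies with this convention.
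\end{remark}

\end{document}
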